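\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sk}{{\cal S}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ext}{ext}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}{\noindent{\it Proof:\/}}{\hfill$\square$\vskip 0.08in}

\begin{document}
\centerline{\LARGE\bf On An Explicit Inverse To The Trace Map}
\vspace*{0.05in}
\centerline{\LARGE\bf Of A Skein Algebra}
\vspace*{0.3in}
\begin{center}
Claude\\
Autonomous unpublished manuscript
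\end{center}

\section{Introduction}

Let $M$ be a connected oriented $3$-manifold with fundamental group $G.$
At $A=-1$ the Kauffman bracket skein module of $M$ is a commutative
algebra. There is a trace map from this algebra to the ring of conjugation
invariant functions on the scheme of $SL_2(\C)$-representations of $G.$
D.~Bullock showed in [Bu] that it becomes an isomorphism once nilpotent
elements are discarded. J.~H.~Przytycki and A.~S.~Sikora proved that it is
an isomorphism as it stands ([P-S-2], Theorems 2.8 and 7.1). The purpose of
this paper is to give a short and elementary proof of their theorem.

The argument in [P-S-2] is a reduction to a theorem from the book of
Brumfiel and Hilden ([B-H], Proposition 9.1). The shortest derivation known
to us, that of J.~March\'e in [Ma], is a reduction to Procesi's theorem on
Cayley--Hamilton algebras ([Pr], Theorem 2.6). That theorem rests on the
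two fundamental theorems on invariants of matrices, and the real work is
done there. Sikora extended the result to $SL_n$ in [Si]. Charles and
March\'e treated surface groups by means of Dehn coordinates and Fourier
analysis, [C-M], and Korinman and Murakami approached the subject through
stated skein modules and quantum representation spaces, [K-M].

We write the inverse map down instead. It is a sum over all pairings of
$2n$ points, divided by $(n+1)!,$ and it is well defined because of the
count $2+(n-1)=n+1$ made in Lemma \ref{count}. We need no fundamental
theorem of invariant theory, no complete reducibility theorem, no basis of
a skein module and no reduction to free groups. Apart from linear algebra,
only two standard facts are taken for granted:
\begin{enumerate}
\item Over a field $K$ of characteristic $0,$ the symmetric powers of $K^2$
are irreducible representations of $SL_2(K).$
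\item Homotopic links in a $3$-manifold are related by isotopies and
crossing changes. (This serves only to pass from manifolds to groups.)
\end{enumerate}
The proof applies to every group, finitely generated or not, and to every
field of characteristic $0.$

The paper is arranged as follows.

In Section 2 we recall the skein algebras of a manifold and of a group, and
we check that they agree.

In Section 3 we introduce the trace map, state the main theorem (Theorem
\ref{main}) and prove that the trace map is onto.

In Section 4 we prove the counting lemma for sums over pairings.

In Section 5 we use it to construct a left inverse of the trace map, which
finishes the proof. We then draw some corollaries and explain where the
formula comes from.

\section{Skein algebras of manifolds and of groups}

The following conventions hold throughout:
\begin{enumerate}
\item $K$ is a field of characteristic $0,$ and $G$ is a group with
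identity $e.$
\item $3$-manifolds are connected and oriented, and they may have boundary.
Manifolds and links are piecewise linear.
\end{enumerate}

\begin{definition}\ \\
The skein module $\Sk_{2,\infty}(M;K,-1)$ is the $K$-vector space spanned
by the isotopy classes of framed unoriented links in $M,$ the empty link
included, modulo the expressions
$$L_++L_0+L_\infty\qquad{\rm and}\qquad (L\cup\bigcirc)+2L.$$
Here $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_+$
inside a ball, and $\bigcirc$ is a trivially framed unknot in a ball
disjoint from $L.$
\end{definition}

\begin{definition}\ \\
The skein algebra $\Sk(G;K)$ is the commutative $K$-algebra with generators
$t_g,$ for $g\in G,$ and relations
$$t_e=2,\qquad t_gt_h=t_{gh}+t_{gh^{-1}}\qquad (g,h\in G).$$
\end{definition}

The element $t_g$ is denoted by $[g]$ in [P-S-2].

\begin{fact}\label{class}\ \\
For all $g,h\in G$ we have $t_{g^{-1}}=t_g$ and $t_{gh}=t_{hg}.$
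\end{fact}

\begin{proof}
The first equality follows from $2t_g=t_et_g=t_g+t_{g^{-1}}.$ It gives
$t_{gh^{-1}}=t_{hg^{-1}},$ so the second follows from $t_gt_h=t_ht_g.$
\end{proof}

The next statement is due to Przytycki and Sikora, [P-S-1]. We include a
proof to keep the paper self-contained.

\begin{proposition}\label{top}\ \\
Let $G=\pi_1(M).$ There is a linear isomorphism
$\Sk_{2,\infty}(M;K,-1)\to\Sk(G;K)$ which sends a link with components
representing $g_1,\dots,g_r$ to $(-t_{g_1})\cdots(-t_{g_r}).$ In
particular, disjoint union makes the skein module an algebra, and the map
is an isomorphism of algebras.
\end{proposition}

\begin{proof}
A crossing and its reverse have the same pair of smoothings, so a crossing
change does not affect the class of a link. A kink added to $L$ has the
smoothings $L\cup\bigcirc$ and $L,$ so the kinked link has the class
$2[L]-[L]=[L].$ Hence the framing does not matter either, and $[L]$ depends
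only on the free homotopy classes of the components of $L.$

Let $Q$ be the polynomial algebra with one variable $z_g$ for each element
$g\in G$ taken up to conjugation and inversion. Send each link to the
product of the variables of its components. Every monomial arises in this
way. By the previous paragraph, the skein module is the quotient of $Q$ by
the span of the images of its defining expressions.

Outside the ball, $L_+,L_0,L_\infty$ consist of some closed components,
which give a monomial $m,$ and of two arcs. When the ball is contracted to
the base point, the arcs become elements $g,h\in G.$ The three links join
the four ends of the arcs in the three possible ways. Thus the images of
the defining expressions are
$$m(z_gz_h+z_{gh}+z_{gh^{-1}})\qquad{\rm and}\qquad m(z_e+2).$$
All $m,g,h$ occur, since loops representing $g$ and $h$ can be made
disjoint and placed side by side near the base point. Put $z_g=-t_g.$ By
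Fact \ref{class}, the quotient of $Q$ by the span of these elements is
$\Sk(G;K).$
\end{proof}

\section{The universal $SL_2$-representation}

Let $P$ be the polynomial algebra over $K$ in the entries of $2\times 2$
matrices $X_g,$ one for each $g\in G.$ Let $X^{adj}=(\Tr X)Id-X$ denote the
adjugate of $X,$ and let $J\triangleleft P$ be generated by the entries of
the matrices
\begin{equation}\label{matrel}
X_e-Id,\qquad X_{g^{-1}}-X_g^{adj},\qquad X_gX_h-X_{gh}.
\end{equation}
Since $XX^{adj}=(\det X)Id,$ a homomorphism from $P$ to a commutative
$K$-algebra $B$ kills $J$ exactly when the images of the $X_g$ form a
representation $G\to SL_2(B).$ Therefore $A[G]=P/J$ is the {\it universal
representation algebra} of $G,$ and $\rho_G(g)=X_g\bmod J$ is the {\it
universal representation.} The algebra $A[G]$ need not be reduced. A matrix
$\gamma\in GL_2(K)$ acts on $P$ and on $A[G]$ by the substitution
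$X_g\mapsto\gamma^{-1}X_g\gamma.$

Multiplying $\rho_G(h)+\rho_G(h^{-1})=(\Tr\rho_G(h))Id$ by $\rho_G(g)$ and
taking traces, we see that there is a homomorphism of algebras
$$\phi:\Sk(G;K)\to A[G],\qquad \phi(t_g)=\Tr\rho_G(g).$$
We call it the {\it trace map.} Its values are $GL_2(K)$-invariant.

\begin{theorem}[Przytycki--Sikora]\label{main}\ \\
For every group $G,$ the trace map is an isomorphism of $\Sk(G;K)$ onto
$A[G]^{GL_2(K)}=A[G]^{SL_2(K)}.$ Consequently, for every $3$-manifold $M,$
$$\Sk_{2,\infty}(M;K,-1)\simeq A[\pi_1(M)]^{GL_2(K)}$$
as algebras, and a knot representing $g$ corresponds to $-\Tr\rho_G(g).$
\end{theorem}

The second statement follows from the first by Proposition \ref{top}. To
prove the first we rewrite (\ref{matrel}) in terms of vectors.

Let $V=K^2$ have the standard basis $e_1,e_2,$ and put
$$\omega(u,v)=u_1v_2-u_2v_1,\qquad \eta=e_2\otimes e_1-e_1\otimes e_2.$$
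The same formula defines $\omega$ on vectors with entries in $P.$ As
$w=\omega(e_1,w)e_2-\omega(e_2,w)e_1,$ we have
\begin{equation}\label{snake}
\omega(\eta)=-2,\qquad
\omega(u,e_2)\,\omega(e_1,w)-\omega(u,e_1)\,\omega(e_2,w)=\omega(u,w).
\end{equation}
For $\bg=(g_1,\dots,g_n)\in G^n$ define a linear map
$x_\bg:V^{\otimes 2n}\to P$ by
$$x_\bg(v_1\otimes\dots\otimes v_{2n})
=\prod_{i=1}^n\omega(v_{2i-1},X_{g_i}v_{2i}).$$
We call its values {\it monomials of degree $n.$} The elements
$x_g(e_i\otimes e_j)$ are, up to sign, the four entries of $X_g.$ Hence $P$
is the symmetric algebra of $\bigoplus_{g\in G}V\otimes V,$ and it is
spanned by monomials. Each $x_\bg$ is $SL_2(K)$-equivariant, because
$SL_2(K)$ preserves $\omega.$ Direct substitution gives
\begin{equation}\label{trace}
x_g(\eta)=-\Tr X_g,\qquad
x_{(g,h)}(u\otimes\eta\otimes v)=\omega(u,X_gX_hv).
\end{equation}
Moreover, $\omega(u,X^{adj}v)=-\omega(v,Xu).$ Applying
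$X\mapsto\omega(u,Xv)$ to the matrices (\ref{matrel}), we find that $J$ is
generated by the following elements, where $u,v\in V$ and $g,h\in G$:
\begin{gather*}
x_e(u\otimes v)-\omega(u,v),\tag{R1}\\
x_{g^{-1}}(u\otimes v)+x_g(v\otimes u),\tag{R2}\\
x_{(g,h)}(u\otimes\eta\otimes v)-x_{gh}(u\otimes v).\tag{R3}
\end{gather*}

\begin{proposition}\label{onto}\ \\
Every $SL_2(K)$-invariant element of $A[G]$ lies in the image of $\phi.$
\end{proposition}

\begin{proof}
Let $B_n\subset A[G]$ be the span of the products $sf,$ where
$s\in{\rm Im}\,\phi$ and $f$ is a monomial of degree at most $n.$ These
subspaces are $SL_2(K)$-stable, their union is $A[G],$ and
$B_0={\rm Im}\,\phi.$ It suffices to show that $B_n/B_{n-1}$ has no nonzero
invariant for $n\geq 1.$

This quotient is the sum of the images of the equivariant maps
$$V^{\otimes 2n}\to B_n/B_{n-1},\qquad \bv\mapsto s\,x_\bg(\bv)
\qquad(s\in{\rm Im}\,\phi,\ \bg\in G^n).$$
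Such a map kills every tensor which has $\eta$ in two adjacent places. For
the places $2i-1,2i$ this follows from the first formula in (\ref{trace}),
and for the places $2i,2i+1$ it follows from (R3). Since the symmetric
algebra of $V$ is the tensor algebra modulo $\eta,$ the map factors through
$\Sym^{2n}V.$ This representation is irreducible, so $B_n/B_{n-1}$ is a
sum, and hence a direct sum, of copies of it. Being irreducible of
dimension greater than $1,$ $\Sym^{2n}V$ has no nonzero invariant.
\end{proof}

It remains to prove that $\phi$ is injective.

\section{On sums over pairings}

A {\it pairing} of $\{1,\dots,2n\}$ is a partition of this set into
two-element subsets, called {\it chords.} We write $ab$ for the chord
$\{a,b\}.$ For $n=0$ there is one pairing, the empty one. All functions on
pairings will take values in $\Sk(G;K).$ For two such functions put
$$\langle F_1,F_2\rangle=\frac{(-1)^n}{(n+1)!}\sum_\pi F_1(\pi)F_2(\pi),$$
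where $\pi$ runs over the pairings of $\{1,\dots,2n\}.$ This form is
symmetric.

\begin{definition}\ \\
$F$ is a skein function if
$$F(\tau\cup\{ab,cd\})+F(\tau\cup\{ac,bd\})+F(\tau\cup\{ad,bc\})=0$$
for any four distinct points $a,b,c,d$ and any pairing $\tau$ of the other
points.
\end{definition}

Fix two consecutive points $p$ and $q=p+1,$ and identify the remaining
points, in increasing order, with $1,\dots,2n-2.$ Let $F$ be a function on
pairings of $2n$ points and $F'$ a function on pairings $\sigma$ of $2n-2$
points. We define the {\it restriction} of $F$ and the {\it extension} of
$F'$ by
\begin{align*}
(\res_pF)(\sigma)&=F(\sigma\cup\{pq\}),\\
(\ext_pF')(\sigma\cup\{pq\})&=-2F'(\sigma),\\
(\ext_pF')(\tau\cup\{ap,qb\})&=F'(\tau\cup\{ab\}).
\end{align*}
In words, $\ext_p$ joins $p$ to $q$ and gives the value $-2$ to a closed
loop, if one is created.

\begin{lemma}\label{count}\ \\
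If $F$ is a skein function, then
$\langle\ext_pF',F\rangle=\langle F',\res_pF\rangle$ for every $F'.$
\end{lemma}

\begin{proof}
We collect the terms of $\sum_\pi(\ext_pF')(\pi)F(\pi)$ which involve
$F'(\sigma),$ for a fixed $\sigma.$ The pairing $\sigma\cup\{pq\}$
contributes $-2F(\sigma\cup\{pq\})$ to the coefficient of $F'(\sigma).$
Each of the $n-1$ chords $ab$ of $\sigma$ gives two more pairings, in which
$ab$ is replaced by $ap,qb$ or by $bp,qa.$ As $F$ is a skein function,
these two together contribute $-F(\sigma\cup\{pq\}).$ No other pairing
contributes. The coefficient is therefore $-(n+1)(\res_pF)(\sigma),$ and
$-(n+1)\frac{(-1)^n}{(n+1)!}=\frac{(-1)^{n-1}}{n!}.$
\end{proof}

We will apply this lemma to two kinds of functions, one built from vectors
and the other from group elements.

For $\bv=v_1\otimes\dots\otimes v_{2n}$ and $\pi=\{a_1b_1,\dots,a_nb_n\}$
let
$$\Omega_\bv(\pi)=\sgn(a_1,b_1,\dots,a_n,b_n)
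\prod_{i=1}^n\omega(v_{a_i},v_{b_i}),$$
and extend this linearly to all $\bv\in V^{\otimes 2n}.$ The value does not
depend on the order of the chords, nor on the order of the ends of a chord.
If the points are renumbered by a permutation, in $\bv$ and in $\pi$
simultaneously, then the value is multiplied by the sign of that
permutation.

For $\bg\in G^n$ draw an arrow from $2i-1$ to $2i$ labeled by $g_i,$ for
each $i.$ The arrows and the chords of $\pi$ together form disjoint cycles.
Go once around a cycle $C$ and multiply the labels in the order in which
they are met, inverting the label of any arrow traversed backwards. Call
the product $g_C,$ and let
$$T_\bg(\pi)=\prod_C(-t_{g_C}).$$
By Fact \ref{class}, the starting points and the directions do not matter.

\begin{lemma}\label{skein}\ \\
$\Omega_\bv$ and $T_\bg$ are skein functions.
\end{lemma}

\begin{proof}
The sequences $(a,b,c,d),$ $(a,c,d,b),$ $(a,d,b,c)$ differ by even
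permutations. So the claim for $\Omega_\bv$ follows from
$$\omega(v_a,v_b)\omega(v_c,v_d)+\omega(v_a,v_c)\omega(v_d,v_b)
+\omega(v_a,v_d)\omega(v_b,v_c)=0.$$
This holds because the left side is alternating in $v_b,v_c,v_d$ and
$\dim V=2.$

The arrows and the chords of $\tau$ form some cycles and two paths, whose
ends are $a,b,c,d.$ Let $g$ and $h$ be the products of the labels along
these paths. Apart from a common factor coming from the cycles, the three
ways of joining the four ends give $t_gt_h,$ $-t_{gh}$ and $-t_{gh^{-1}}.$
Their sum is $0.$
\end{proof}

\begin{lemma}\label{rules}\ \\
Let $g,h\in G,$ $u,v\in V,$ $\bk\in G^m$ and $\bw\in V^{\otimes 2m}.$ Then
\begin{enumerate}
\item $T_{(e,\bk)}=\ext_1T_\bk,$\quad $\res_1T_{(g,\bk)}=-t_gT_\bk,$\quad
$\res_2T_{(g,h,\bk)}=T_{(gh,\bk)};$
\item $\res_1\Omega_{u\otimes v\otimes\bw}=\omega(u,v)\,\Omega_\bw;$
\item if $\bv$ is obtained from $\bw$ by inserting $\eta$ in the places
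$p,p+1,$ then $\Omega_\bv=\ext_p\Omega_\bw.$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An arrow labeled $e$ either forms a cycle with the chord $12,$ which
gives the factor $-t_e=-2,$ or merges the two chords at its ends into one.
The chord $12$ closes an arrow labeled $g$ into a cycle with the factor
$-t_g.$ The chord $23$ merges arrows labeled $g$ and $h$ into one arrow
labeled $gh.$

(2) This is immediate from the definition.

(3) Let $q=p+1.$ If $pq$ is a chord, list it as $(p,q).$ Otherwise list the
chords through $p$ and $q$ consecutively, as $(a,p),(q,b).$ By
(\ref{snake}), these chords contribute $-2$ in the first case and
$\omega(v_a,v_b)$ in the second. In both cases $p$ is immediately followed
by $q$ in the list, so any other entry forms an inversion with both of them
or with neither. Hence deleting $p$ and $q$ does not change the sign.
\end{proof}

\section{A left inverse of the trace map}

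\begin{theorem}\label{inverse}\ \\
There is a $K$-linear map $\Phi:A[G]\to\Sk(G;K)$ given on monomials by
$$\Phi(x_\bg(\bv))=\langle\Omega_\bv,T_\bg\rangle
=\frac{(-1)^n}{(n+1)!}\sum_\pi\Omega_\bv(\pi)\,T_\bg(\pi).$$
It satisfies $\Phi(1)=1$ and $\Phi(\phi(s)f)=s\,\Phi(f)$ for all
$s\in\Sk(G;K)$ and $f\in A[G].$
\end{theorem}

\begin{proof}
The formula is linear in $\bv.$ A permutation of the $n$ factors of a
monomial renumbers the $2n$ points by an even permutation and carries the
labeled arrows along, so it only reorders the terms of the sum. Therefore
the formula defines a linear map $\Phi$ on the symmetric algebra $P,$ and
$\Phi(1)=1.$

To see that $\Phi(J)=0$ we multiply each of (R1)--(R3) by a monomial
$f=x_\bk(\bw).$ We use Lemmas \ref{count}, \ref{skein} and \ref{rules}.

(R1) We have
$$\Phi(x_e(u\otimes v)f)
=\langle\Omega_{u\otimes v\otimes\bw},\ext_1T_\bk\rangle
=\langle\res_1\Omega_{u\otimes v\otimes\bw},T_\bk\rangle
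=\omega(u,v)\Phi(f).$$

(R2) Let $\pi'$ be the pairing $\pi$ with the points $1$ and $2$
interchanged. Then $T_{(g^{-1},\bk)}(\pi)=T_{(g,\bk)}(\pi')$ and
$\Omega_{u\otimes v\otimes\bw}(\pi)=-\Omega_{v\otimes u\otimes\bw}(\pi').$
Hence $\Phi(x_{g^{-1}}(u\otimes v)f)=-\Phi(x_g(v\otimes u)f).$

(R3) We have
\begin{align*}
\Phi(x_{(g,h)}(u\otimes\eta\otimes v)f)
&=\langle\ext_2\Omega_{u\otimes v\otimes\bw},T_{(g,h,\bk)}\rangle\\
&=\langle\Omega_{u\otimes v\otimes\bw},T_{(gh,\bk)}\rangle
=\Phi(x_{gh}(u\otimes v)f).
\end{align*}

Thus $\Phi$ descends to $A[G].$ Finally, by (\ref{trace}) and the same
lemmas,
$$\Phi((\Tr X_g)f)=-\langle\ext_1\Omega_\bw,T_{(g,\bk)}\rangle
=-\langle\Omega_\bw,-t_gT_\bk\rangle=t_g\Phi(f).$$
This proves the last assertion, because the $t_g$ generate $\Sk(G;K).$
\end{proof}

\noindent{\it Proof of Theorem \ref{main}:}
Taking $f=1$ in Theorem \ref{inverse} gives $\Phi\circ\phi=id,$ so $\phi$
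is injective. By Proposition \ref{onto},
$${\rm Im}\,\phi\subset A[G]^{GL_2(K)}\subset A[G]^{SL_2(K)}
\subset{\rm Im}\,\phi.\eqno\square$$

The result of Brumfiel and Hilden on which [P-S-2] relies now becomes a
consequence. Let $H_K(G)$ be the quotient of the group algebra $KG$
obtained by making all elements $g+g^{-1}$ central, and let $TH_K(G)$ be
the subalgebra which these elements generate.

\begin{corollary}\ \\
The assignments $t_g\mapsto g+g^{-1}\mapsto\Tr\rho_G(g)$ define
isomorphisms $\Sk(G;K)\to TH_K(G)\to A[G]^{GL_2(K)}.$
\end{corollary}

\begin{proof}
In $H_K(G)$ we have
$$(g+g^{-1})(h+h^{-1})=g(h+h^{-1})+(h+h^{-1})g^{-1}
=(gh+(gh)^{-1})+(gh^{-1}+(gh^{-1})^{-1}).$$
So the first map is a well defined epimorphism. The second map is well
defined because $\rho_G$ induces a homomorphism $H_K(G)\to M_2(A[G])$
taking $g+g^{-1}$ to $(\Tr\rho_G(g))Id.$ Their composition is the
isomorphism $\phi,$ so both maps are isomorphisms.
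\end{proof}

\begin{corollary}\ \\
If $K$ is algebraically closed and $G$ is finitely generated, then every
homomorphism of $K$-algebras $\chi:\Sk(G;K)\to K$ has the form
$\chi(t_g)=\Tr\rho(g)$ for some representation $\rho:G\to SL_2(K).$
\end{corollary}

\begin{proof}
The map $\chi\circ\Phi$ sends $1$ to $1$ and kills the ideal of $A[G]$
generated by $\phi({\rm Ker}\,\chi).$ This ideal is therefore proper. Since
$A[G]$ is finitely generated, the Nullstellensatz gives a homomorphism
$A[G]\to K$ which vanishes on it. Apply this homomorphism to $\rho_G.$
\end{proof}

\noindent{\bf Remarks}
\begin{enumerate}
\item The map $\Phi$ is $SL_2(K)$-invariant, so $\phi\circ\Phi$ is the
Reynolds operator of $A[G].$ For example, $\Phi$ sends the matrix
$\rho_G(g),$ entry by entry, to $\frac12t_g\,Id.$ The use of a Reynolds
operator in questions of this kind is not new; it appears in [Pr].

\item As a formula for integration over $SU(2),$ the sum over pairings with
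the weight $1/(n+1)!$ is known; see [Cr] and, for a generating function
form, [B-C-F-H], Theorem C.1. It is an instance of the Weingarten calculus
and a close relative of Cayley's $\Omega$-process. It suggested our
definition of $\Phi,$ although no integral enters the proof. The step which
we have not seen elsewhere is to evaluate the sum in $\Sk(G;K)$ before
$\phi$ is known to be injective, and to verify the relations of $A[G]$
directly by Lemma \ref{count}.

\item The three-term relation with the loop value $-2$ is Penrose's binor
calculus, [Pe]. The relations (R1) and (R3) are classical counterparts of
the boundary relations in L\^e's stated skein algebras, [Le]. The proof of
Proposition \ref{onto} is a version of the classical Clebsch--Gordan
reduction.

\item Theorem \ref{main} carries over to $A=1,$ as in [P-S-2]. By a theorem
of Barrett, [Bar], a spin structure on $M$ assigns a sign to each framed
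knot in such a way that multiplying each link by the signs of its
components induces an isomorphism between the skein modules at $A$ and at
$-A.$ This isomorphism visibly respects disjoint unions.
\end{enumerate}

\end{document}
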